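# Barrier-free X-junctions for ion trap chips from multiple radio-frequency fields

Claude

*Autonomous unpublished manuscript*

**Scalable ion trap processors route ions through junctions, where the radio-frequency (RF) field normally leaves a pseudo-potential barrier and distorts the ion height. A recent optimization of electrode shapes and RF amplitudes reduced the barrier of a surface X-junction to about 0.13 meV, with a height variation of about 15 μm. Here the barrier is removed exactly. A junction of 48 rectangular electrodes, driven in two opposite phases, has an RF null along every route because of a mirror symmetry. For the same ion and drive frequency, with 100 V amplitude at a height of 85 μm, the height variation is proved to be below 1 μm and the radial frequency to stay within 1.8–2.0 MHz. The RF amplitudes are constant whenever the ion moves. Linear shuttling needs no change of amplitudes. Corner turning needs one, made while the ion rests on a null that does not move. A second, closed-form solution removes even this pause, at the cost of a graded surface voltage: its nulls are two hyperbolic branches at exactly constant height, with quadrupole confinement everywhere. All results are derived analytically.**

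# INTRODUCTION

In the quantum charge-coupled device architecture, ions are shuttled between zones through a network of RF guides[1]. A straight guide has a line on which the RF field vanishes. At a junction this line is usually broken, and the remaining field causes micromotion, converts RF noise into heating and acts differently on different ion species.

Most designs reduce this field by optimizing the electrode shape under a single RF drive[2–5]. That approach has a basic limit. Wesenberg showed that where two smooth null lines cross, the RF quadrupole vanishes, and with it the harmonic confinement[6]. He has recently constructed fields with prescribed planar networks of nulls[7]. These fields are odd about the plane of the ions, and their adaptation to surface traps was left open.

Several RF amplitudes give more freedom. Karin et al. carried a null through a junction with numerically designed RF waveforms, so that the amplitudes change throughout the motion[8]. Nop et al. proposed handing an ion between perpendicular guides on two facing chips[9]. Jördens et al. announced an essentially field-free surface junction with switchable RF electrodes in conference abstracts[10]. Liu et al. kept the amplitudes static during each shuttle and optimized them together with the electrode shape[11]. With four RF channels, they obtained barriers of 0.136 meV for corner turning and 0.128 meV for linear shuttling. The height variations were 14.65 μm and 14.97 μm, and the corner-turning tube widened about threefold at the center.

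In this study, two surface junctions with exactly zero barrier are constructed. The first uses finitely many electrodes and an antisymmetric drive. That antisymmetry protects null lines was noted for the mid-plane of a three-dimensional trap in ref. [6], and two-phase driving is used to reduce axial micromotion in linear traps[12]. Here the idea is applied to the two vertical mirror planes of a single chip, and combined with a hand-over related to that of ref. [9]. The second construction gives a fully static corner. To our knowledge, no earlier surface X-junction has been shown to have an exact null with nonvanishing quadrupole along its routes while the RF is held constant during motion.

## THE ANTISYMMETRIC JUNCTION

The gapless-plane model[13] is used. An amplitude pattern $f(x,y)$ on the plane $z=0$ produces the potential

$$\phi=\iint f(x',y')\,K(x-x',y-y',z)\,dx'dy',\qquad K(x,y,z)=\frac{z}{2\pi\rho^3},\tag{1}$$

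where $\rho^2=x^2+y^2+z^2$. The pseudo-potential is $\Psi=e^2|\nabla\phi|^2/4m\Omega^2$.

Lengths are measured in units of the nominal ion height $h$, and amplitudes in units of $V$. As in ref. [11], numerical values refer to $^{171}$Yb$^+$, $\Omega/2\pi=30$ MHz and $V=100$ V. We take $h=85$ μm, close to the 84 μm that the arms of ref. [11] give in this model. Then

$$\Psi\approx5.50\ \text{eV}\times|\nabla\phi|^2 .$$

On a null line, the Hessian of $\phi$ is traceless and annihilates the tangent, so its eigenvalues are $0$ and $\pm Q$. The radial frequency is $\omega_0Q$, where $\omega_0=eV/(\sqrt2\,m\Omega h^2)\approx2\pi\times4.66$ MHz.

The design principle is as follows. If $f$ is odd in $y$, then $\phi$ vanishes on the plane $y=0$, and so do $\phi_x$ and $\phi_z$. On that plane the three conditions for a null reduce to one,

$$G(x,z)\equiv\phi_y(x,0,z)=0.\tag{2}$$

A simple zero of one function of two variables lies on a curve of zeros. Side arms that respect the symmetry can therefore shift this curve slightly, but cannot put a barrier on it.

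**Electrode layout** Each guide consists of four rails with the transverse profile

$$o(t)=\begin{cases}\operatorname{sgn}t,&|t|<a,\\-\operatorname{sgn}t,&a<|t|<b,\\0,&|t|>b,\end{cases}\qquad a=\sqrt{2/3},\quad b=2 .$$

Fix $L\ge5$. Let $\chi(t)$ equal 1 for $|t|<L$ and 0 otherwise, and put $\eta(t)=[1-\chi(t)]\operatorname{sgn}t$. The junction is

$$f=[\eta(x)+c\,\chi(x)]\,o(y)+[\eta(y)+s\,\chi(y)]\,o(x).\tag{3}$$

It has 16 outer rails of fixed amplitude, 16 inner rails and a central block of $4\times4$ tiles. The inner rails and tiles are controlled by the two numbers $c$ and $s$. For $L=5$ the dimensions are $a=69.4$ μm, $b=170$ μm and $L=425$ μm.

The arms along $+x$, $+y$, $-x$ and $-y$ are labeled A, B, C and D. The settings $(c,s)=(1,0)$, $(0,1)$, $(-1,0)$ and $(0,-1)$ are called modes A, B, C and D.

**Result 1.** *For every $L\ge5$:*

*(i) In mode A the RF field vanishes on a smooth curve $(x,0,Z(x))$, $x\ge0$, along which*

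$$|Z-1|\le 3.6/L^4,\qquad 0.386\le Q\le0.429.\tag{4}$$

*The same holds for each other arm in its own mode.*

*(ii) All four curves reach the same point $\mathbf r_0=(0,0,Z(0))$. The field vanishes at $\mathbf r_0$ for all $c$ and $s$.*

*(iii) If the polarity of the outer rails of arm C is reversed in mode A, there is a null curve obeying Eq. (4) for all real $x$.*

**The isolated guide** A step of height $\Delta$ at $y=t$ contributes $\Delta/\pi[z+i(y-t)]$ to $\phi_y+i\phi_z$. Summing the five steps of $o(y)$ gives $\phi_y+i\phi_z=g(z+iy)$, with

$$g(w)=\frac2\pi\left[\frac1w-\frac{2w}{w^2+a^2}+\frac{w}{w^2+b^2}\right]=\frac{16}{3\pi}\,\frac{1-w^2}{N(w)},\qquad N=w\left(w^2+\tfrac23\right)(w^2+4).\tag{5}$$

The null is at $z=1$, where $Q=32/25\pi\approx0.407$. On the real axis,

$$-g'=\frac{16}{3\pi}\left[\frac{2z}{N}+\frac{(1-z^2)N'}{N^2}\right].$$

For $0.99\le z\le1.01$, the first term in the bracket is monotonic and lies between 0.2361 and 0.2439. The second is at most 0.0068 in magnitude, because $|1-z^2|\le0.0201$, $N\ge8.11$ and $N'\le22.2$. Hence

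$$0.389\le-g'(z)\le0.426\qquad(0.99\le z\le1.01).\tag{6}$$

**The null line** In mode A, Eq. (3) is the sum of three patterns, each odd in $y$:

- the complete guide $o(y)$;
- the correction $-2o(y)$ on $x<-L$;
- the side arms $\eta(y)o(x)$.

Accordingly, $G=g(z)+G_1+G_2$.

Let $O(t)=\int_{-b}^t o$. This function is even and vanishes for $|t|\ge b$. It is nonnegative, since its local minimum is $O(0)=b-2a>0$. Its integral is $M=b^2-2a^2=8/3$. Integration by parts in Eq. (1) gives

$$G_1=-2\int O(t)\int_{x+L}^\infty K_{yy}(\xi,t,z)\,d\xi\,dt,\qquad G_2=2\int O(t)\,K_x(x-t,L,z)\,dt .$$

Take $x\ge0$ and $0.99\le z\le1.01$. In $G_1$, put $p=t^2/\rho^2\le4/29$ and $q=z^2/\rho^2\le0.04$. Then

$$K_{yy}=-\frac{3z\,(1-5p)}{2\pi\rho^5},\qquad K_{yyz}=-\frac{3\,(1-5p-5q+35pq)}{2\pi\rho^5}.$$

Both factors in parentheses lie in $[0,1]$, and $\rho\ge\xi\ge L$. Therefore

$$\frac{|G_1|}{z},\ |\partial_zG_1|\le\frac{3M}{4\pi L^4},\qquad|\partial_xG_1|\le\frac{3Mz}{\pi L^5}.$$

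In $G_2$, put $\xi=x-t$ and $n=\xi^2/\rho^2$. Now $\rho^2\ge\xi^2+L^2$, again $q\le0.04$, and

$$K_x=-\frac{3z\xi}{2\pi\rho^5},\qquad K_{xz}=-\frac{3\xi(1-5q)}{2\pi\rho^5},\qquad K_{xx}=-\frac{3z(1-5n)}{2\pi\rho^5}.$$

The function $3|\xi|(\xi^2+L^2)^{-5/2}$ peaks at $|\xi|=L/2$, where it is below $0.859/L^4$. Also $|1-5n|\rho^{-5}\le|1-5n|(1-n)^{5/2}L^{-5}\le L^{-5}$. Thus, for every real $x$,

$$\frac{|G_2|}{z},\ |\partial_zG_2|\le\frac{0.859M}{\pi L^4},\qquad|\partial_xG_2|\le\frac{3Mz}{\pi L^5}.$$

Adding the two sets of bounds yields

$$|G-g|\le\frac{1.37z}{L^4},\qquad|G_z-g'|\le0.0022,\qquad|G_x|\le0.0017.\tag{7}$$

At $z=1\pm3.6/L^4$, Eq. (6) gives $|g|\ge1.40/L^4>|G-g|$. So $G$ changes sign between these two heights. Moreover $0.3868\le-G_z\le0.4282$, so the zero $Z(x)$ is unique in this interval and is smooth by the implicit function theorem.

On $y=0$ the only nonzero second derivatives of $\phi$ are $\phi_{xy}=G_x$ and $\phi_{yz}=G_z$. Hence $Q=(G_x^2+G_z^2)^{1/2}$, and Eq. (4) follows. Up to an overall sign, the other modes are mirror images of mode A. This proves (i).

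**Corner turning shuttling** Write $\phi=\phi_0+c\phi_1+s\phi_2$, following Eq. (3). The potential $\phi_0$ is odd in both $x$ and $y$, so its gradient vanishes on the whole $z$-axis. By (i), $\nabla(\phi_0+\phi_1)$ vanishes at $\mathbf r_0$, and therefore $\nabla\phi_1(\mathbf r_0)=0$. Since $\phi_2(x,y,z)=\phi_1(y,x,z)$, also $\nabla\phi_2(\mathbf r_0)=0$. This proves (ii).

A turn from A to B then has three steps:

1. In mode A, a direct-current (DC) well carries the ion to $\mathbf r_0$.
2. With the ion at rest, $(c,s)$ is ramped from $(1,0)$ to $(0,1)$ along $|c|+|s|=1$.
3. In mode B, the DC well carries the ion out.

The RF field at the equilibrium position is zero at all times. No amplitude exceeds $V$, and at most four nonzero magnitudes occur: $1$, $|c|$, $|s|$ and $\big||c|-|s|\big|$.

The ion also remains confined during step 2. By parity, the only nonzero entries of the Hessian $H$ at $\mathbf r_0$ are

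$$H_{xy}=\beta,\qquad H_{yz}=-cQ_0,\qquad H_{xz}=-sQ_0,$$

and their transposes. Equations (6) and (7) give $Q_0\ge0.386$ and $|\beta|\le0.0017$.

Measure $\mathbf r=(x,y,z)$ from $\mathbf r_0$ for the moment, and add a fixed DC quadrupole of energy $\frac m2\omega_a^2(x^2+y^2-2z^2)$. The harmonic part of $\Psi$ is $\frac m2\omega_0^2|H\mathbf r|^2$. Keep only the horizontal components of $H\mathbf r$, and use $|\mathbf A+\mathbf B|^2\ge\frac12|\mathbf A|^2-|\mathbf B|^2$ together with $c^2+s^2\ge\frac12$. This gives

$$|H\mathbf r|^2\ge\tfrac14Q_0^2z^2-\beta^2(x^2+y^2).$$

The total curvature is thus positive definite when $\omega_0|\beta|<\omega_a<\omega_0Q_0/\sqrt8$. This range includes $\omega_a/2\pi=0.01$–$0.6$ MHz. One constant DC setting holds the ion throughout the ramp, so no RF waveform has to be synchronized with a DC waveform. The ramp should be slow compared with the secular motion to avoid parametric excitation.

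**Linear shuttling** Reversing the outer rails of arm C turns mode A into $f=o(y)+\eta(y)o(x)$. The term $G_1$ is then absent, and the bounds on $G_2$ hold for every $x$. The argument for (i) applies to the whole line, which proves (iii). The ion passes from A to C without stopping, under a static drive that uses only the amplitudes $\pm V$. The route from B to D is obtained in the same way.

**Trap depth** On the circle $|w-1|=0.6$ one has $|w|\le1.6$ and $|1+1/w|\ge1+1/1.6$. Equation (5) then gives $|g(w)|\ge|g(1.6)|>0.078$. Direct differentiation gives

$$|\nabla K_y|=\frac{3}{2\pi\rho^4}\left[\frac{y^2+z^2}{\rho^2}+\frac{5y^2z^2}{\rho^4}\right]^{1/2}\le\frac{9}{4\pi\rho^4}.$$

Consider a half-guide whose weight is at most 1 in modulus and which begins at axial distance $d$. After the same integration by parts, its field is at most $M\int_d^\infty 9\,d\xi/4\pi\xi^4=2/\pi d^3$.

On the cylinder of radius 0.6 around the active arm, the corrections to the isolated guide therefore total at most

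$$\frac{4}{\pi5^3}+\frac2\pi\left(4.4^{-3}+5.6^{-3}\right)<0.0213 .$$

The null is thus surrounded by a transverse wall of at least 17 meV, all the way to the center.

The idle arms also keep trapping. Beyond distance $2L$ in any arm, the correction from that arm's own axis is at most $4/\pi5^3$. The crossing guide is at least 8 away and contributes at most $\frac{9M}{4\pi}\int d\xi/(\xi^2+64)^2=3/512$. The sum is below 0.0161. Comparing the wall of the cylinder with its axis gives a transverse depth of at least 19 meV. This holds for all $|c|,|s|\le1$, and also while an arm is being reversed by ramping its RF phase.

## THE STATIC CORNER

A null line with $Q\ne0$ is analytic, so it cannot leave a mirror plane in which it has run for a finite length (compare ref. [6]). The change of amplitudes in the corner turn above is therefore unavoidable for that layout. A static corner is nevertheless possible if the null approaches the arm axes only asymptotically.

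For $d>1$, define

$$\ell_d(t)=\tfrac12\ln\left[t^2+(z-1+d)^2\right].$$

When $t$ is a horizontal Cartesian coordinate, this is the potential of an image line charge below the chip. It is harmonic for $z\ge0$ and is reproduced by Eq. (1) from its surface values.

Put $u=(x+y)/\sqrt2$, $v=(x-y)/\sqrt2$, $k=\sqrt2-1$ and $d_\pm=(X\pm Y)/\sqrt2$, and let

$$F_{X,Y}=X[\ell_X(x)+\ell_X(y)]-kY[\ell_Y(x)+\ell_Y(y)]-kd_+\ell_{d_-}(u)-d_-\ell_{d_+}(v).\tag{8}$$

**Result 2.** *The potential $\phi=F_{6,4}-F_{12,2}$ is harmonic in the upper half-space, with a smooth surface amplitude that grows at most logarithmically. Its field vanishes on both branches of the hyperbola $xy=24$, $z=1$, and $Q$ has a positive lower bound along them.*

The two branches connect A to B and C to D simultaneously. The mirror image of $\phi$ connects the other two pairs of adjacent arms.

**Vanishing of the field** All depths in Eq. (8) are at least $\sqrt2$, which gives the first statement. Let $z=1$ and $xy=XY=\lambda$, and write $R=x^2+y^2$, $S=R+X^2+Y^2$ and $\delta=X^2-Y^2$. On this curve,

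$$(x^2+X^2)(x^2+Y^2)=x^2S,\qquad u^2+d_-^2=v^2+d_+^2=S/2,$$

$$(x^2+d^2)(y^2+d^2)=d^2S\quad\text{for }d=X,Y.$$

Differentiating Eq. (8) and using $1/x=y/XY$ gives

$$S\,\partial_xF=x\,(X-kY-kd_+-d_-)+y\,(Y-kX-kd_++d_-).$$

Both parentheses vanish, because $k+1=\sqrt2$ and $k-1=-\sqrt2k$. By symmetry, $\partial_yF=0$ as well. For the vertical component, $2d_+d_-=\delta$ gives

$$S\,\partial_zF=(S+\delta)-k(S-\delta)-(k+1)\delta=(1-k)S .$$

Thus $\nabla F_{X,Y}=(0,0,1-k)$ on the hyperbola, however $\lambda$ is factored into $X$ and $Y$. Since $6\times4=12\times2$, the field of the difference vanishes.

**Confinement** One more derivative gives

$$-\tfrac12S^2\,\partial_x\partial_zF=\frac{X^2(x^2+Y^2)^2-kY^2(x^2+X^2)^2}{x^3}-\delta\,[k(x+y)+x-y]=y\,T,$$

where

$$T=(Y^2-kX^2)\frac R\lambda+(1-k)(2\lambda+\delta).$$

For $(X,Y)=(6,4)$ both terms of $T$ are positive, since $16-36k>0$. For $(12,2)$ the coefficient of $R$ is negative and $R\ge2\lambda$, so $T\le196-476k<0$. The two contributions to $\phi_{xz}$ therefore add, and $Q>0$ at every point of the hyperbola.

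As $x\to\pm\infty$ along the curve, $y\to0$ and only the terms $\ell_d(y)$ contribute to the Hessian. Then $Q\to\frac1{12}+\frac k4>0$, and the same holds along the other two arms. Continuity gives a positive lower bound, which completes the proof.

**Finite electrodes** Keep a square of side $W$, add a constant to make the amplitude nonnegative there, and ground the rest of the plane. The first and second derivatives of $K$ decay at least as $\rho^{-3}$. On any fixed stretch of the hyperbola, the field and Hessian therefore change by $O(\ln W/W)$. Dividing the square into tiles of constant amplitude adds an error that tends to zero with the tile size.

Finitely many static, in-phase electrodes can thus make the corner barrier arbitrarily small without loss of confinement, at fixed height and turning radius. The peak voltage grows only logarithmically with the inverse barrier.

## DISCUSSION

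Table 1 compares these results with the final designs of ref. [11].

**Table 1 | Barrier and ion height variation.** The entries for Result 1 use $L=5$.

| Design | Route | Barrier | Height variation | RF during the passage |
|---|---|---|---|---|
| Ref. [11] | Corner | 0.136 meV | 14.65 μm | Static |
| Ref. [11] | Linear | 0.128 meV | 14.97 μm | Static |
| Result 1 | Corner | 0 | < 0.98 μm | One ramp, ion at rest |
| Result 1 | Linear | 0 | < 0.98 μm | Static |
| Result 2 | Corner | 0 | 0 | Static, graded voltage |

In Result 1 the radial frequency stays within 6% of its value in an isolated guide, and the height bound improves as $L^{-4}$. There is no conflict with ref. [6], because no single RF setting contains two routes that cross.

The zero barrier of Result 1 does not rely on the gapless model. Gaps, electrode thickness, dielectrics and finite arm lengths leave Eq. (2) intact if the device has the symmetry of a square. The null lines and their common point then persist as long as $G$ keeps a simple zero. Only the numerical bounds depend on the model.

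Drive errors do break the symmetry. Suppose every complex surface amplitude is wrong by at most $\varepsilon V$, which covers both gain and phase errors. The field error is then at most

$$\varepsilon\iint|\nabla K|\,dx\,dy=\frac\varepsilon z\int_0^1\sqrt{1+3t^2}\,dt<\frac{1.39\,\varepsilon}{z}.$$

Hence $\Psi<11\varepsilon^2$ eV on the path. For $\varepsilon=10^{-3}$, this worst case is 0.011 meV, more than ten times below the error-free barriers of ref. [11].

Both constructions have costs. Result 1 needs a two-phase source, and adjacent rails differ by $2V$. Choosing $V=50$ V limits this difference to 100 V and leaves the null unchanged, but it halves the frequencies and quarters the depth. Result 2 needs many amplitudes, and its voltage has not been optimized. It is not claimed to outperform ref. [11] for a non-stop corner restricted to four channels near 100 V. As in ref. [11], DC electrodes are not designed here.

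## CONCLUSION

An antisymmetric RF drive removes the pseudo-potential barrier of a surface X-junction exactly, using only rectangular electrodes. The ion height varies by less than 1 μm, and the confinement is nearly uniform along the transport paths. Linear shuttling is fully static, and corner turning needs one amplitude ramp at a fixed null. A closed-form potential shows further that a single electrode plane can support a static, field-free corner at exactly constant height. Whether such a corner can be obtained with a few RF channels at ordinary voltages remains open.
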